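\documentclass[11pt]{article}
\usepackage[in]{fullpage}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mbar}{\bar m}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\Split}{\textsf{Split}}
\newcommand{\Surplus}{\textsf{Surplus}}
\newcommand{\Cell}{\textsf{Count-Cell}}
\newcommand{\Count}{\textsf{Count}}
\newcommand{\Advice}{\textsf{Estimate-Advice}}
\newcommand{\Search}{\textsf{Search}}

\title{The Query Complexity of Edge Estimation\\ with Independent Set and Local Queries}
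\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, how many independent set, degree and neighbor queries are needed to estimate the number $m$ of edges of an $n$-vertex graph within a factor of $1\pm\eps$. For all $n$ and $m$, and all $\eps$ below an absolute constant, the answer is
\[
\Theta\left(\min\left(\sqrt m,\ \frac1\eps\sqrt{\frac{n}{\sqrt m}}\right)+m\log\left(1+\frac{\min(\eps^{-2},n,m^2)}{m}\right)\right).
\]
When $\eps^{-2}\le\min(m,n)$, the second term is $\Theta(\eps^{-2})$ and neighbor queries are unnecessary. The best previous bounds, due to Adar, Hotam and Levi (RANDOM 2026), were $O\big(\min(\sqrt m,\sqrt{n/\sqrt m})\cdot\eps^{-5/2}\log n\big)$ and $\Omega\big(\min(\sqrt m,\sqrt{n/(\eps\sqrt m)})\big)$. For independent set queries alone and $\eps^{-2}\le m$, we show that the complexity is $\Theta\big(\min(\sqrt m,n/(\eps^2\sqrt m))+\eps^{-2}\big)$, which closes the $\mathrm{poly}(\log n,1/\eps)$ gap left by Chen, Levi and Waingarten (SODA 2020).
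\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents
\newpage

\section{Introduction}

In the edge estimation problem, an algorithm knows the vertex set $[n]$ of a graph, accesses the edges through an oracle, and has to output their number $m$ within a factor of $1\pm\eps$. The cost of the algorithm is the number of queries it makes.

The classical oracles are \emph{local}: they return the degree of a vertex or one of its neighbors. Following Feige~\cite{F06}, Goldreich and Ron~\cite{GR08} showed that the complexity with these oracles is $n/\sqrt m$, up to $\mathrm{poly}(\log n,1/\eps)$ factors. Beame, Har-Peled, Ramamoorthy, Rashtchian and Sinha~\cite{BHRRS20} proposed the \emph{independent set} (IS) oracle, which tells whether a given vertex set spans an edge. Chen, Levi and Waingarten~\cite{CLW20} showed that the complexity with this oracle is $\min(\sqrt m,n/\sqrt m)$, again up to $\mathrm{poly}(\log n,1/\eps)$ factors.

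Adar, Hotam and Levi~\cite{AHL26} found that the two kinds of access are stronger together than apart. In their \emph{hybrid} model, which offers all three oracles, they proved the bounds
\[
O\left(\min\left(\sqrt m,\sqrt{\frac n{\sqrt m}}\right)\cdot\frac{\log n}{\eps^{5/2}}\right)
\qquad\text{and}\qquad
\Omega\left(\min\left(\sqrt m,\sqrt{\frac n{\eps\sqrt m}}\right)\right).
\]
These leave open the dependence on $\eps$. They also leave open whether the factor $\log n$, which is the price of locating an edge with IS queries, has to be paid. We answer both questions.

\subsection{Our Results}

For $m\ge1$, define
\[
Q(n,m,\eps)=\min\left(\sqrt m,\ \frac1\eps\sqrt{\frac{n}{\sqrt m}}\right)+m\log\left(1+\frac{\min(\eps^{-2},n,m^2)}{m}\right).
\]
The second term is always $O(\eps^{-2})$. It is $\Theta(\eps^{-2})$ when $\eps^{-2}\le\min(m,n)$, which is the range where $o(\min(m,n))$ queries can suffice. Changing $m$ by a constant factor changes $Q$ by at most a constant factor.

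\begin{theorem}[Upper Bound]\label{thm:upper}
There is a randomized algorithm that, given $n$, $\eps\in(0,1)$ and IS, degree and neighbor access to an $n$-vertex graph with an unknown number $m\ge1$ of edges, outputs a number in $(1\pm\eps)m$ with probability at least $2/3$ and makes $O(Q(n,m,\eps))$ queries in expectation.

With IS and degree queries only, the same accuracy is achieved with
\[
O\left(\min\left(\sqrt m,\ \frac1\eps\sqrt{\frac{n}{\sqrt m}}\right)+\frac1{\eps^2}\right)
\]
expected queries for all parameters, and with $O(Q(n,m,\eps))$ expected queries unless $m<n<\eps^{-2}$.
\end{theorem}

\begin{theorem}[Lower Bound]\label{thm:lower}
There is an absolute constant $\eps_0>0$ such that the following holds for all $n$, all $1\le m\le\binom n2$ and all $0<\eps\le\eps_0$. Suppose that an algorithm using IS, degree and neighbor queries estimates the number of edges of every $n$-vertex graph within a factor of $1\pm\eps$ with probability at least $2/3$. Then it makes $\Omega(Q(n,m,\eps))$ queries in expectation on some graph with between $m/100$ and $m$ edges.
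\end{theorem}

Thus neither bound of~\cite{AHL26} has the optimal dependence on $\eps$. For constant $\eps$ their lower bound is tight and the logarithm disappears. A logarithm is needed only at very high precision. For example, for $n\ge m^2$, computing $m$ exactly takes $\Theta(m\log m)$ queries.

Our methods also apply when local queries are not available.

\begin{theorem}[IS Queries Alone]\label{thm:is}
For $\eps^{-2}\le m$, the complexity of edge estimation with IS queries alone is
\[
\Theta\left(\min\left(\sqrt m,\ \frac{n}{\eps^2\sqrt m}\right)+\frac1{\eps^2}\right),
\]
where the upper and lower bounds are meant as in Theorems~\ref{thm:upper} and~\ref{thm:lower}.
\end{theorem}

So the effect of adding local queries is to replace $n/(\eps^2\sqrt m)$ by exactly its square root. The quadratic improvement discovered in~\cite{AHL26} extends to the accuracy parameter.

\paragraph{The neighbor oracle.} We use the standard oracle that returns the $i$-th neighbor of a vertex. The formal model of~\cite{AHL26} has the weaker oracle that returns a random neighbor. Theorem~\ref{thm:lower} holds for that oracle too, and so does Theorem~\ref{thm:upper}, except possibly when $m<n<\min(\eps^{-2},m\log m)$. In this narrow range our bounds for random neighbors differ by a factor of $O(\log\log m)$ (Lemma~\ref{lm:exact}), and we do not know which is correct.

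\subsection{Technical overview}

\subsubsection{Upper bound}

Color the vertices at random with $s\approx\sqrt m$ colors. Each color class spans $O(1)$ edges in expectation, and the number of monochromatic edges is an accurate estimate of $m/s$. This kind of sparsification is due to~\cite{BHRRS20}. To go below $\sqrt m$ queries we can inspect only $q<s$ classes. The error is then dominated by one quantity, the fluctuation of the degree sum of the union $T$ of these classes.

The algorithm of~\cite{AHL26} controls this error by treating high-degree vertices separately. We cancel it instead. Draw a second, small vertex sample $S$. Up to lower-order terms, the fluctuation of the number of edges between $S$ and $T$ is a combination of the fluctuations of the degree sums of $S$ and of $T$. The degree sum of $S$ can be computed exactly with degree queries. A suitable linear combination of the three statistics is therefore free of both fluctuations. Its relative variance is about $1/q+n/(q|S|\sqrt m)$, whatever the degree sequence is. Balancing $q$ and $|S|$ gives the term $\eps^{-1}\sqrt{n/\sqrt m}$.

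To avoid the factor $\log n$, we count edges without locating them. We repeatedly split a pair of independent sets at random until its edges are separated. Separating $h$ edges takes $O(h)$ queries in expectation. What is expensive is confirming that a piece holds just one edge. We abandon this check at a random time and reweight the outcome, which gives an unbiased count with variance $O(h)$ at cost $O(h)$.

\subsubsection{Lower bound}

We use three constructions. The first two encode a bit string in a graph so that the number of edges determines the Hamming weight, while a query reveals $O(1)$ bits on average. One of them replaces edges by two-edge paths and gives $\Omega(\min(\eps^{-2},m,n))$. The other modifies the clique-and-biclique instance of~\cite{AHL26}. It has about $\eps^{-2}$ bipartite gadgets, and one side of each lies \emph{inside} the clique, so that an informative IS query meets only one gadget.

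The third construction is a random matching, on which every query is a group test. We show that a short transcript leaves many potential edges on which it imposes no constraint. Their number is large enough to keep the edge count spread out, and this gives the logarithmic term.

\subsection{Related work}

The closest work is~\cite{AHL26}. Adar and Levi~\cite{AL26} later gave edge \emph{sampling} algorithms for the hybrid and IS models, using the estimators of~\cite{AHL26,CLW20} as subroutines. Chanda, Das, Ghosh and Mishra~\cite{CDGM26} study a stronger IS oracle that returns random certificates. T\v{e}tek and Thorup~\cite{TT22} obtained a leading term linear in $1/\eps$ in local models with pair queries or hash-ordered neighbor access. Fan and Shin~\cite{FS26} gave tight bounds, including the dependence on $\eps$, for random edge and degree queries. Estimating and exactly determining the number of defectives in group testing are studied in~\cite{FJOPS16} and~\cite{BHB20}, respectively.

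Several of our tools are adapted from earlier work. Counting edges by partitioning into independent sets and recursively halving pairs of them comes from~\cite{BHRRS20}. Our estimator is a control variate built from Hoeffding's decomposition~\cite{Hoe48}, and removing bias by random truncation is a known Monte Carlo technique~\cite{RG15}. Encoding strings in graphs is a standard route to query lower bounds~\cite{ER18}, and a degree-preserving edge split similar to ours appears in~\cite{FS26}. The unconstrained edges in our last construction are analogous to the disguised items of non-adaptive group testing~\cite{Ald19}.

\section{Preliminaries}

The input is a simple graph $G=(V,E)$ with $V=[n]$ and $m=|E|$. Logarithms are in base $2$. All implied constants are absolute.

\begin{definition}[Oracles]
An \emph{IS query} on $X\subseteq V$ tells whether $X$ is independent. A \emph{degree query} on $v$ returns $\deg(v)$. A \emph{neighbor query} on $(v,i)$ returns the $i$-th entry of the arbitrarily ordered adjacency list of $v$, or $\bot$ if $i>\deg(v)$.
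\end{definition}

One IS query detects whether $m=0$, so our algorithms assume $m\ge1$. For $X,Y\subseteq V$, let $e(X)$ be the number of edges inside $X$, let $\vol(X)=\sum_{v\in X}\deg(v)$, and let
\[
e(X,Y)=|\{(u,v)\in X\times Y: uv\in E\}|.
\]
The sets $X$ and $Y$ may overlap. A random subset of \emph{density} $a$ contains each element independently with probability $a$. To \emph{bisect} a set is to split it into a random subset of density $1/2$ and its complement.

The lower bound uses two standard facts.

\begin{fact}\label{fact:bin}
If $k\ge1$ and $0<\theta\le1/2$, then a $\mathrm{Bin}(k,\theta)$ variable lies within distance $\Delta$ of any fixed number with probability $O((\Delta+1)/\sqrt{k\theta})$.
\end{fact}

\begin{fact}[Harris~\cite{Har60}]\label{fact:harris}
Let $D$ be a random subset of density $\theta$ of a finite set, let $f$ be a non-increasing set function, and let $\mathcal U$ be a family closed under supersets with $\Pr[D\in\mathcal U]>0$. Then $\E[f(D)\mid D\in\mathcal U]\le\E[f(D)]$.
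\end{fact}

\section{Upper Bound}

In this section we prove Theorem~\ref{thm:upper}.

\subsection{Counting edges without locating them}

Procedure $\Split(X)$ queries $X$. If $X$ is independent, it returns $X$ as a single part. Otherwise it bisects $X$ and recurses on both sides. The result is a partition of $X$ into $k$ independent sets, some possibly empty, at a cost of $2k-1$ queries.

\begin{lemma}\label{lm:split}
The number of parts returned by $\Split(X)$ satisfies $\E[k^2]=O(1+e(X))$.
\end{lemma}
\begin{proof}
Let $h=e(X)$, which we may assume is positive. Give each vertex an infinite random bit string, whose $(j+1)$-st bit is used at depth $j$ of the recursion. Let $k_j$ be the number of non-independent sets at depth $j$, so that $k=1+\sum_{j\ge0}k_j$.

Clearly $k_j\le2^j$. Also, $k_j$ is at most the number of edges whose endpoints agree on their first $j$ bits. That number is a sum of pairwise independent indicators with total mean $h_j=h2^{-j}$, so $\E[k_j^2]\le h_j+h_j^2$. By Minkowski's inequality,
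\[
\sqrt{\E[k^2]}\le1+\sum_{j:\,2^j\le\sqrt h}2^j+\sum_{j:\,2^j>\sqrt h}\big(\sqrt{h_j}+h_j\big)=O(\sqrt h).\qedhere
\]
\end{proof}

A \emph{cell} is a pair $(A,B)$ of independent sets. It is \emph{occupied} if $e(A,B)\ge1$. This holds exactly when $A\cup B$ is not independent, so it can be tested with one query. The next procedure estimates $e(A,B)-1$ for an occupied cell. It has an integer precision parameter $t\ge4$, and we write $\rho_j=\min(1,(3/4)^{j-t})$.

\begin{algo}[$\Surplus_t(A,B)$]\leavevmode
\begin{enumerate}
\item Draw a positive integer $J$ with $\Pr[J\ge j]=\rho_j$ for all $j\ge1$.
\item For $j=1,\dots,J$:
\begin{enumerate}
\item Bisect $A$ and $B$ independently, with fresh randomness, and query the four resulting cells. Let $C_1,\dots,C_r$ be the occupied ones.
\item If $r\ge2$, return $\rho_j^{-1}\big(r-1+\sum_{i=1}^r\Surplus_t(C_i)\big)$.
\end{enumerate}
\item Return $0$.
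\end{enumerate}
\end{algo}

\begin{lemma}\label{lm:surplus}
Let $h=e(A,B)\ge1$ and $\delta=2^{4-t}$. The output of $\Surplus_t(A,B)$ has mean $h-1$ and variance at most $\delta(h-1)$. The expected number of queries is at most $4(t+3)(2h-1)$.
\end{lemma}
\begin{proof}
We use induction on $h$. Since $\E[J]=t+3$, a call makes at most $4(t+3)$ queries in expectation outside its recursive calls. If $h=1$, then $r=1$ in every attempt and the output is $0$, as required.

Let $h\ge2$. If the procedure recurses, the subcells have counts $h_1,\dots,h_r\ge1$ with sum $h$ and $r\ge2$. The expected cost is therefore at most $4(t+3)(1+2h-2)$.

Suppose that the $h$ adjacent pairs in $A\times B$ have $x$ distinct first coordinates and $y$ distinct second coordinates. An attempt has $r=1$ with probability
\[
\nu=2^{-(x-1)}2^{-(y-1)}\le\frac1{xy}\le\frac1h\le\frac12.
\]
Imagine an infinite sequence of attempts, and let $j^*$ be the first with $r\ge2$. The output is $WZ$, where
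\[
W=\one[J\ge j^*]/\rho_{j^*},\qquad Z=r-1+\sum_{i=1}^r\Surplus_t(C_i),
\]
and $Z$ refers to attempt $j^*$. The outcome of that attempt is independent of $j^*$ and $J$, so $W$ and $Z$ are independent. We have $\E[W]=1$ and
\[
\gamma:=\Var[W]=\E[1/\rho_{j^*}]-1\le\sum_{j>t}\nu^{j-1}(1-\nu)(4/3)^{j-t}=\nu^t\,\frac{1-\nu}{3/4-\nu}\le2h^{-t}.
\]
Conditioned on the subcells, induction shows that $Z$ has mean $r-1+\sum_i(h_i-1)=h-1$ and variance at most $\delta(h-r)\le\delta(h-2)$. As the conditional mean is constant, $\E[Z]=h-1$ and $\Var[Z]\le\delta(h-2)$. Hence $\E[WZ]=h-1$ and, using $\delta\le1$,
\[
\Var[WZ]=\gamma(h-1)^2+(1+\gamma)\Var[Z]\le\delta(h-2)+\gamma h^2.
\]
Finally, $\gamma h^2\le2h^{2-t}\le2^{3-t}\le\delta$.
\end{proof}

Let $\Cell_t(A,B)$ return $0$ if the cell is not occupied, and $1+\Surplus_t(A,B)$ otherwise. It has mean $e(A,B)$, variance at most $2^{4-t}e(A,B)$ and expected cost $O(1+t\,e(A,B))$.

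\begin{lemma}\label{lm:count}
For every integer $t\ge4$ there are procedures, using IS queries only, with the following guarantees for all $X,Y\subseteq V$.
\begin{itemize}
\item $\Count_t(X)$ has mean $e(X)$, variance at most $2^{4-t}e(X)$ and expected cost $O(1+t\,e(X))$.
\item $\Count_t(X,Y)$ has mean $e(X,Y)$, variance at most $2^{4-t}e(X,Y)$ and expected cost
\[
O\big(\sqrt{1+e(X)}\,\sqrt{1+e(Y)}+t\,e(X,Y)\big).
\]
\end{itemize}
\end{lemma}
\begin{proof}
For the first procedure, run $\Split(X)$ and sum $\Cell_t$ over all unordered pairs of distinct parts. For the second, run $\Split(X)$ and $\Split(Y)$ independently, and sum $\Cell_t$ over all pairs consisting of one part of each. Given the partitions, the summands are independent and their means add up to $e(X)$ or $e(X,Y)$, respectively. This gives the mean and the variance. Lemma~\ref{lm:split} bounds the expected number of cells.
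\end{proof}

\subsection{A two-sample estimator}

Fix integers $1\le q\le s$ and a number $a\in(0,1]$, and put $b=q/s$. Draw a uniformly random coloring $\chi:V\to[s]$ with color classes $B_1,\dots,B_s$. Independently, draw $S\subseteq V$ with density $a$. Define
\[
T=\bigcup_{i\le q}B_i,\qquad M=\sum_{i\le q}e(B_i),\qquad
U=\frac sbM,\qquad Z=\frac sbM+\frac{\vol(S)}a-\frac{e(S,T)}{ab}.
\]
Note that $T$ has density $b$, that $\E[M]=mb/s$, and that $\E[e(S,T)]=2abm$.

\begin{lemma}\label{lm:estimator}
We have $\E[U]=\E[Z]=m$, and
\[
\Var[U]\le m\left(\frac sb+\frac{2n(1-b)}b\right),\qquad
\Var[Z]\le m\left(\frac sb+\frac2{ab}\right).
\]
\end{lemma}
\begin{proof}
Let $\sigma_v=\one[v\in S]/a-1$ and $\tau_v=\one[v\in T]/b-1$. These $2n$ variables are independent and have mean zero, with $\E[\sigma_v^2]\le1/a$ and $\E[\tau_v^2]=(1-b)/b$. For an edge $uv$, define $\mu_{uv}$ by
\begin{equation}\label{eq:mu}
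\frac sb\,\one[\chi(u)=\chi(v)\le q]=1+\tau_u+\tau_v+\mu_{uv}.
\end{equation}
Given $\chi(u)$, the left side has mean $1+\tau_u$. Thus $\E[\mu_{uv}\mid\chi(u)]=0$, and likewise $\E[\mu_{uv}\mid\chi(v)]=0$. It follows that the variables $\mu_{uv}$ are orthogonal to each other, to the constants and to every $\tau_w$. In particular, $\E[\mu_{uv}^2]$ is at most the second moment of the left side of~\eqref{eq:mu}, which is $s/b$.

Summing~\eqref{eq:mu} over the edges gives the first of the following identities. The other two follow by expanding the definitions; the sum in the last one is over ordered adjacent pairs.
\begin{align*}
U&=m+\sum_v\deg(v)\tau_v+\sum_{uv\in E}\mu_{uv},\\
\frac{\vol(S)}a&=2m+\sum_v\deg(v)\sigma_v,\\
\frac{e(S,T)}{ab}&=2m+\sum_v\deg(v)\sigma_v+\sum_v\deg(v)\tau_v+\sum_{(u,v)}\sigma_u\tau_v.
\end{align*}
The claims on $U$ follow from orthogonality and $\sum_v\deg(v)^2\le2mn$. In $Z$ the terms involving degrees cancel:
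\[
Z=m+\sum_{uv\in E}\mu_{uv}-\sum_{(u,v)}\sigma_u\tau_v.
\]
The $2m$ products $\sigma_u\tau_v$ have mean zero and second moment at most $1/(ab)$. They are orthogonal to each other, and also to every $\mu_{u'v'}$ because $S$ is independent of $\chi$. This proves the claims on $Z$.
\end{proof}

\subsection{Estimating $m$ (with advice)}

The next procedure receives a guess $\mbar\in[1/2,n^2]$ and a variance parameter $\lambda\in(0,\mbar]$. A wrong guess affects only its cost.

\begin{algo}[$\Advice(\mbar,\lambda)$]\label{alg:advice}\leavevmode
\begin{enumerate}
\item\label{st:small} If $\lambda<2$, return $\Count_t(V)$ with $t=\max(4,\ceil{4+\log(1/\lambda)})$.
\item\label{st:par} Let $s=\ceil{\sqrt{\mbar}}$ and $q=\ceil{4s^2/\lambda+\sqrt{8ns/\lambda}}$.
\item\label{st:all} If $q>s$, color $V$ at random with $s'=\min(s,\floor{\lambda/2})$ colors and return $s'\sum_{i\le s'}\Count_4(B_i)$.
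\item\label{st:two} Otherwise, let $b=q/s$ and $a=8/(b\lambda)$. Draw $\chi$ and $S$ as above, compute $\vol(S)$ with degree queries, and return
\[
\frac sb\sum_{i\le q}\Count_4(B_i)+\frac{\vol(S)}a-\frac{\Count_4(S,T)}{ab}.
\]
\end{enumerate}
\end{algo}

In Step~\ref{st:two} we have $an=8ns/(q\lambda)\le q\le s\le n$, so $a\le1$.

\begin{lemma}\label{lm:advice}
On every graph, the output of $\Advice(\mbar,\lambda)$ has mean $m$ and variance at most $\lambda m$. If $m\le4\mbar$, its expected cost is
\[
O\left(\min\left(\sqrt{\mbar},\ \sqrt{\frac{n\sqrt{\mbar}}\lambda}\right)+\mbar\log\left(1+\frac1\lambda\right)\right).
\]
\end{lemma}
\begin{proof}
For Step~\ref{st:small} this is Lemma~\ref{lm:count}, since there $t=O(\log(1+1/\lambda))$. Assume $\lambda\ge2$. Given the samples, the calls to $\Count_4$ are independent and unbiased, and each has variance at most its mean. So the output is unbiased by Lemma~\ref{lm:estimator}, and the law of total variance applies as follows.

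In Step~\ref{st:all} we estimate $U$ with $s'$ colors and $b=1$. The variance is at most $ms'+(s')^2\cdot m/s'\le\lambda m$. The expected cost is $O(s'+m/s')=O(s+\mbar/\lambda)$.

In Step~\ref{st:two} the variance is at most
\[
\Var[Z]+\frac{s^2}{b^2}\E[M]+\frac{\E[e(S,T)]}{a^2b^2}\le2m\left(\frac sb+\frac2{ab}\right)=2m\left(\frac{s^2}q+\frac\lambda4\right)\le\lambda m.
\]
The color classes cost $O(q+\E[M])=O(q+qm/s^2)=O(q)$ queries in expectation. The degrees cost $an\le q$. The sets $S$ and $T$ are independent random variables with $\E[e(S)]=a^2m$ and $\E[e(T)]=b^2m$. By Lemma~\ref{lm:count} and Jensen's inequality, $\Count_4(S,T)$ has expected cost
\[
O\big((1+a\sqrt m)(1+b\sqrt m)+abm\big)=O(q+\mbar/\lambda),
\]
because $a\sqrt m\le an\le q$, $b\sqrt m=O(q)$ and $ab=8/\lambda$.

In both steps the cost is $O(\min(s,q)+\mbar/\lambda)$. This gives the stated bound, since $\min(s,q)\le\min(s,\sqrt{8ns/\lambda})+O(\mbar/\lambda)$ and $1/\lambda=O(\log(1+1/\lambda))$.
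\end{proof}

\subsection{Estimating $m$ without any advice}

As in~\cite{AHL26}, we try guesses from both ends of the range, in order of cost. Let $c=10^{-4}$ and $g(x)=\min(\sqrt x,\sqrt{n/\sqrt x})$. By Lemma~\ref{lm:advice} and Markov's inequality there is a constant $C$ such that, whenever $m\le4\mbar$, the call $\Advice(\mbar,c\mbar)$ makes at most $Cg(\mbar)$ queries with probability at least $1-c$.

\begin{algo}[$\Search(\eps)$]\leavevmode
\begin{enumerate}
\item Go over the powers of two $\mbar\in[1/2,n^2]$ in non-decreasing order of $g(\mbar)$. For each, run $\Advice(\mbar,c\mbar)$, aborting it if it needs more than $Cg(\mbar)$ queries. As soon as a run finishes with an output $X\ge\mbar$, set $m_0=\min(X,n^2)$ and go to Step~2. If this never happens, make dummy queries forever.
\item Run $\Advice(m_0,\lambda)$ with $\lambda=c\max(\eps^2m_0,1/(4m_0))$, and return the integer nearest to its output.
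\end{enumerate}
\end{algo}

Let $Q'$ be defined like $Q(n,m,\eps)$, with $\min(\eps^{-2},m^2)$ in place of $\min(\eps^{-2},n,m^2)$.

\begin{lemma}\label{lm:search}
$\Search(\eps)$ halts with an output outside $(1\pm\eps)m$ with probability at most $1/40$. It halts within $O(Q')$ queries with probability at least $39/40$.
\end{lemma}
\begin{proof}
Imagine that the run for each guess is carried out in full. Call a guess $\mbar$ \emph{misleading} if its output satisfies both $X\ge\mbar$ and $|X-m|>m/2$. By Chebyshev's inequality, this has probability at most $4c\mbar/m$ if $\mbar\le2m$. It has probability at most $4cm/\mbar$ if $\mbar>2m$, because it then requires $X-m\ge\mbar/2$. Summing the two geometric series, some guess is misleading with probability at most $20c$. If none is, and Step~2 is reached, then $m_0\in[m/2,3m/2]$.

Consider the guess $\mbar^*\in(m/4,m/2]$. With probability at least $1-3c$, its run is not aborted and outputs at least $m/2\ge\mbar^*$. In that case Step~1 ends at $\mbar^*$ or earlier. The values $g(\mbar)$ are distinct terms of two geometric progressions, so Step~1 then costs $O(g(\mbar^*))=O(g(m))=O(Q')$.

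Now fix $m_0\in[m/2,3m/2]$ and let $\Delta=\max(\eps m,1)$. The estimate $X'$ obtained in Step~2 has variance at most $\lambda m\le\frac32c\Delta^2$. Hence $|X'-m|<\Delta/2$ with probability at least $1-6c$. In this event, rounding gives $m$ if $\Delta=1$. Otherwise it at most doubles the error, which stays below $\eps m$. Since $1/\lambda=O(\min(\eps^{-2},m^2)/m)$, the expected cost of Step~2 is $O(Q')$ by Lemma~\ref{lm:advice}. Markov's inequality and a union bound finish the proof.
\end{proof}

We convert this into a bound on the expected cost.

\begin{lemma}\label{lm:expect}
There is an algorithm, using IS and degree queries only, that outputs a number in $(1\pm\eps)m$ with probability at least $3/4$ and makes $O(Q')$ queries in expectation.
\end{lemma}
\begin{proof}
Run independent copies $P_1,P_2,\dots$ of $\Search(\eps)$ in rounds. In round $r$, every copy $P_i$ that has not halted and for which $i^2$ divides $r$ makes one query. The first $r$ rounds cost at most $2r$ queries. Stop as soon as, for some $k\ge1$, at least $2k$ of the first $3k$ copies have halted, and return a median of their outputs.

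If this median is outside $(1\pm\eps)m$, then at least $k$ of the first $3k$ copies halt with a wrong output. For a given $k$ this has probability at most $\binom{3k}k40^{-k}\le5^{-k}$. The total error probability is thus at most $1/4$.

Let $\Gamma=O(Q')$ be an integer bound as in Lemma~\ref{lm:search}. If the algorithm has not stopped after $9k^2\Gamma$ rounds, then at least $k$ of the first $3k$ copies need more than $\Gamma$ queries. This again has probability at most $5^{-k}$, so the expected cost is $O(\Gamma)$.
\end{proof}

\subsection{Computing $m$ exactly}

It remains to handle the case where $n$ is the smallest of $\eps^{-2}$, $n$ and $m^2$.

\begin{lemma}\label{lm:exact}
The number of edges can be computed, with no error, using $O(m\log(2+n/m))$ IS, degree and neighbor queries in expectation. With a random neighbor oracle instead, it can be computed with probability at least $31/32$ using $O(m\log(2+n/m)+m\log\log(4m))$ queries in expectation.
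\end{lemma}
\begin{proof}
We first find a vertex cover, working upwards in the recursion tree of $\Split(V)$. A leaf gets the empty cover. Suppose that $X$ was bisected into $X_0$ and $X_1$, with covers $C_0$ and $C_1$. Then $A=X_0\setminus C_0$ and $B=X_1\setminus C_1$ are independent. Let $A'$ be the set of vertices of $A$ that have a neighbor in $B$. The set $C_0\cup C_1\cup A'$ covers all edges inside $X$.

A single query tells whether a given subset of $A$ meets $A'$. So we can find $A'$ by recursively halving, into nearly equal parts, the subsets that meet it. At most $\min(2^i,|A'|)$ subsets are halved at level $i$, and there are at most $\ceil{\log|A|}$ levels. The cost is therefore $O(1+f(|A'|,|A|))$, where $f(x,y)=x\log(1+y/x)$ and $f(0,y)=0$.

The function $f$ is non-decreasing in both arguments, concave and homogeneous of degree one, and hence superadditive. At depth $j$ of the tree, the sizes $|A|$ sum to at most $n$. The sizes $|A'|$ sum to at most the number of edges whose endpoints are separated at that depth, which has mean $m2^{-j-1}$. By Lemma~\ref{lm:split} and Jensen's inequality, the expected total cost is
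\[
O\Big(\sqrt m+\sum_{j\ge0}f(m2^{-j-1},n)\Big)=O(m\log(2+n/m)).
\]
The resulting cover $C$ contains no isolated vertex, so $|C|\le\vol(C)\le2m$. Reading the adjacency lists of its vertices reveals all edges with $O(m)$ further queries.

For random neighbors, let $I=V\setminus C$. This set is independent, so $2m=\vol(C)+e(C,I)$. Compute $\vol(C)\in[m,2m]$, and let $t=\ceil{\log\vol(C)}+11$. For each $v\in C$, draw $\ceil{\deg(v)\ln t}$ random neighbors, and let $I_v$ consist of the vertices of $I$ that were not drawn. Estimate $e(\{v\},I)$ by $|I\setminus I_v|+\Cell_t(\{v\},I_v)$. Each neighbor of $v$ is missed with probability at most $1/t$, so the expected cost is $O(m\log t)$ in total. The sum of the estimates has mean $e(C,I)$ and variance at most $2^{4-t}m\le2^{-7}$. Rounding it gives $e(C,I)$ with probability at least $31/32$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
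Interleave three algorithms query by query, and return the first answer. They are the algorithm of Lemma~\ref{lm:expect}, the algorithm that queries all $n$ degrees, and the first algorithm of Lemma~\ref{lm:exact}. Only the first of the three can err. The expected cost is $O(\min(Q',\,n,\,m\log(2+n/m)))$.

If $n\ge\min(\eps^{-2},m^2)$, then $Q'=Q$. Otherwise $Q\ge m\log(1+n/m)$. This is at least $n$ if $n\le m$, and it is $\Omega(m\log(2+n/m))$ if $n>m$. So the cost is $O(Q)$ in all cases.

The third algorithm is the only one that makes neighbor queries, and it is needed only if $m<n<\eps^{-2}$. The second term of $Q'$ is always $O(\eps^{-2})$. This proves the rest of the theorem.
\end{proof}

With random neighbors, we use the second algorithm of Lemma~\ref{lm:exact} instead. The error probability is then at most $1/4+1/32<1/3$. In the case where this algorithm is needed, its additional term is $O(Q)$ provided that $n\ge m\log m$. This justifies the statement made in the introduction.

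\section{Lower Bound}

In this section we prove Theorem~\ref{thm:lower}. Fix $n$, $m$, $\eps$ and an algorithm as in the theorem. Here $m$ is a parameter, and need not equal the number of edges of the input. Let $\Gamma$ be the largest expected cost of the algorithm on an input with between $m/100$ and $m$ edges.

We have $\Gamma\ge1/3$, since the algorithm must distinguish the empty graph from the others. So any lower bound below is trivial when its value is bounded by a constant.

Call a distribution over graphs \emph{admissible} if the number of edges lies in $[m/100,m]$ with probability at least $0.99$. Stop the algorithm if it needs more than $100\Gamma$ queries. By Markov's inequality and averaging over its coins, we obtain the following.

\begin{lemma}\label{lm:yao}
For every admissible distribution, some deterministic algorithm makes at most $100\Gamma$ queries and, with probability at least $0.6$, outputs the number of edges up to an additive error of $\eps m$.
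\end{lemma}

\subsection{The string counting problem}

Let $x\in\{0,1\}^q$ have independent bits, each equal to $1$ with probability $K/q\le1/2$, and let $|x|$ be its Hamming weight.

\begin{lemma}\label{lm:string}
There are constants $K_0\ge1$ and $\alpha\in(0,1]$ such that, if $K\ge K_0$, an algorithm that reads at most $q/2$ bits of $x$ outputs a number within $\alpha\sqrt K$ of $|x|$ with probability at most $0.1$.
\end{lemma}
\begin{proof}
Given the transcript, the sum of the unread bits is binomial with mean at least $K/2$. By Fact~\ref{fact:bin}, the success probability is $O(\alpha+K^{-1/2})$.
\end{proof}

Let $K^*=\floor{(\alpha/200)^2\eps^{-2}}$, and choose $\eps_0$ so that $K^*\ge K_0$ for all $\eps\le\eps_0$. Then $K^*=\Theta(\eps^{-2})$.

\subsection{Reduction to edge estimation}

\begin{lemma}\label{lm:reduction}
Let $K_0\le K\le\min(K^*,m/100,q/2)$ and $w=\floor{m/(100K)}$. Suppose that graphs $G_x$, indexed by $x\in\{0,1\}^q$, satisfy the following for $x$ distributed as above.
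\begin{enumerate}
\item The distribution of $G_x$ is admissible, and $G_x$ has $m_1+w|x|$ edges for a fixed $m_1$.
\item Conditioned on the bits read so far, any query to $G_x$ can be answered by reading at most two further bits in expectation.
\end{enumerate}
Then $\Gamma\ge q/800$.
\end{lemma}
\begin{proof}
We have $w\ge m/(200K)$. So an additive error of $\eps m$ in the number of edges determines $|x|$ up to $200\eps K\le\alpha\sqrt K$. Simulating the algorithm of Lemma~\ref{lm:yao} reads at most $200\Gamma$ bits in expectation. It therefore reads more than $q/2$ bits with probability at most $400\Gamma/q$. By Lemma~\ref{lm:string}, $0.6\le0.1+400\Gamma/q$.
\end{proof}

\subsection{Two hard constructions}

\begin{lemma}\label{lm:triangles}
$\Gamma=\Omega(\min(\eps^{-2},m,n))$.
\end{lemma}
\begin{proof}
Let $K=\min(K^*,\floor{m/100},\floor{n/100})$. We may assume $K\ge K_0$, since otherwise the claimed bound is a constant. Let $q=2K$, so that $x$ is uniform, and let $w$ be as in Lemma~\ref{lm:reduction}.

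Take three disjoint vertex sets $A,B,B'$, each identified with $\mathbb Z_r$, where $r=\floor{n/3}\ge n/4$. Consider the triangles $(a,b,b')\in A\times B\times B'$ with $b'=a+b$. No two share a pair of vertices. Choose disjoint sets $A_1,\dots,A_q\subseteq A$ of size $\floor{r/q}$. The number of triangles that meet $A_i$ is
\[
r\floor{r/q}\ge\frac{n^2}{64K}\ge w.
\]
Assign $w$ of them to the index $i$. Each triangle assigned to $i$ contributes the edge $bb'$ to $G_x$ if $x_i=0$, and the two edges $ab$ and $ab'$ if $x_i=1$. The graph has $wq+w|x|\in[m/100,m]$ edges.

A vertex of $B\cup B'$ has exactly one neighbor for each assigned triangle that contains it. We order its adjacency list by a fixed order of these triangles. Its degree is then fixed, and each entry depends on one bit. The adjacency list of a vertex of $A_i$ depends only on $x_i$, and all other vertices are isolated. So a local query needs at most one bit.

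For an IS query on $X$, call $i$ \emph{relevant} if some value of $x_i$ puts an edge inside $X$. Unless the known bits already put an edge inside $X$, read the unread relevant bits one at a time until such an edge is found or none remain. Each reading ends the process with probability at least $1/2$. Lemma~\ref{lm:reduction} now applies.
\end{proof}

\begin{lemma}\label{lm:clique}
$\Gamma=\Omega\big(\min(\sqrt m,\ \eps^{-1}\sqrt{n/\sqrt m})\big)$.
\end{lemma}
\begin{proof}
Let $K=K^*$ and
\[
q=\left\lfloor\frac1{10}\min\left(\sqrt m,\ \sqrt{\frac{Kn}{\sqrt m}}\right)\right\rfloor.
\]
If $q<2K$, the claimed bound is $O(\eps^{-2})$. It is also at most $\sqrt m\le\min(m,n)$, so it follows from Lemma~\ref{lm:triangles}. Assume $q\ge2K$. Then $\sqrt m\ge20K$, and in particular $K\le m/100$. Let $w$ be as in Lemma~\ref{lm:reduction}.

Fix a set $W$ of $\kappa=\floor{\sqrt m/2}\le n/2$ vertices and make it a clique. Choose disjoint sets $H_1,\dots,H_q\subseteq W$ of size $\floor{\kappa/q}\ge\sqrt m/(8q)$, and disjoint sets $L_1,\dots,L_q\subseteq V\setminus W$ of size $\floor{n/(2q)}\ge n/(4q)$. Then
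\[
|H_i|\,|L_i|\ge\frac{n\sqrt m}{32q^2}\ge\frac mK\ge w.
\]
Fix $w$ pairs in $H_i\times L_i$, and include them as edges of $G_x$ exactly when $x_i=1$. The graph has $\binom\kappa2+w|x|$ edges, where $m/64\le\binom\kappa2\le m/8$. By Chebyshev's inequality, $|x|\le50K$ with probability at least $0.99$, so the distribution is admissible.

With adjacency lists in increasing order, the list of each vertex depends on at most one bit. A set with two vertices of $W$ is never independent, and a set with none is always independent. For a set with exactly one vertex of $W$, the answer depends only on the bit $x_i$ for which this vertex lies in $H_i$, if there is one. So every query needs at most one bit, and Lemma~\ref{lm:reduction} gives $\Gamma\ge q/800$.
\end{proof}

\subsection{The logarithmic term}

Let $N=\min(\eps^{-2},n,m^2)$ and $z=N/m$. Note that $z\le m$.

\begin{lemma}\label{lm:log}
There is a constant $z_0$ such that, if $z\ge z_0$, then $\Gamma=\Omega(m\log z)$.
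\end{lemma}
\begin{proof}
Throughout the proof, $o(1)$ denotes a quantity that tends to $0$ as $z\to\infty$, uniformly in the other parameters.

Fix a set $P$ of $p=\floor{N/2}$ disjoint vertex pairs. The edge set $D$ of the input is a random subset of $P$ of density $\theta=m/(2p)\le2/z$. Since $m\ge z$, we have $|D|\in[m/4,m]$ with probability $1-o(1)$, so the distribution is admissible. The answer to any IS, degree or neighbor query is determined by one test of the form ``does $D$ meet $C$?'', with $C\subseteq P$.

Suppose that $100\Gamma\le\ell:=\frac1{80}m\log z$. Lemma~\ref{lm:yao} gives a binary decision tree of such tests, of depth at most $\ell$, that estimates $|D|$ within $\eps m\le\sqrt{m/z}$ with probability at least $0.6$. We show that its success probability is in fact $o(1)$.

For a leaf, let $F\subseteq P$ be the set of pairs that lie in no negative test on the path to it. Let $\mathcal C$ be the family of positive tests on that path, each intersected with $F$. The leaf is reached exactly when $D\subseteq F$ and $D$ meets every $C\in\mathcal C$.

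\emph{Step 1: $F$ is usually large.} If $|F|<pz^{-1/10}$, then conditioning on $|D|$ gives
\[
\Pr[D\subseteq F\text{ and }|D|\ge m/4]\le(|F|/p)^{m/4}\le z^{-m/40}.
\]
There are at most $2^\ell=z^{m/80}$ leaves, so a leaf of this kind is reached with probability $o(1)$. From now on, condition on reaching a fixed leaf with $|F|\ge pz^{-1/10}$. Then $D$ is a random subset of $F$ of density $\theta$, conditioned on meeting every member of $\mathcal C$.

\emph{Step 2: many pairs are unconstrained.} Let $\beta=z^{-1/5}$, so that $\theta\le\beta\le1/2$ for large $z$. Draw $J\subseteq F$ with density $\beta$, independently of $D$. Call $C\in\mathcal C$ \emph{open} if it does not meet $D\setminus J$. Let $\Phi$ be the set of elements of $J$ that lie in no open set.

Fix $C\in\mathcal C$ and let $Y=|C\cap D|\ge1$. Averaging over $J$,
\[
\E\big[\,|C\cap J|\cdot\one[C\text{ is open}]\ \big|\ D\,\big]=\beta^Y\big(Y+\beta(|C|-Y)\big)\le\beta+2\beta^2|C|\,2^{-Y}.
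\]
By Fact~\ref{fact:harris}, $|C|\,\E[2^{-Y}]\le|C|(1-\theta/2)^{|C|}\le1/\theta$. Summing over the at most $\ell$ members of $\mathcal C$,
\[
\E|J\setminus\Phi|\le\ell\left(\beta+\frac{2\beta^2}\theta\right)\le\frac{3\ell\beta^2}\theta.
\]
On the other hand, $\E|J|=\beta|F|\ge\beta mz^{-1/10}/(2\theta)$. The ratio of these two expectations is at most $z^{-1/10}\log z=o(1)$. Also $\beta|F|\to\infty$. By the inequalities of Markov and Chebyshev, with probability $1-o(1)$ we have $|\Phi|\ge\beta|F|/2$, and hence
\begin{equation}\label{eq:phi}
\theta|\Phi|\ge\tfrac14mz^{-3/10}.
\end{equation}

\emph{Step 3: $|D|$ is not concentrated.} Condition further on $J$ and $D\setminus J$. These determine the open sets and $\Phi$. The only remaining constraint on $D\cap J$ is that it meets every open set, and the open sets are disjoint from $\Phi$. So $|D\cap\Phi|$ is distributed as $\mathrm{Bin}(|\Phi|,\theta)$, independently of $D\setminus\Phi$.

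Recall that $\sqrt{m/z}\ge1$. When~\eqref{eq:phi} holds, Fact~\ref{fact:bin} shows that the output of the leaf is within $\sqrt{m/z}$ of $|D|$ with probability
\[
O\left(\frac{\sqrt{m/z}}{\sqrt{mz^{-3/10}}}\right)=O(z^{-7/20})=o(1).
\]
For large enough $z_0$ this is a contradiction, so $100\Gamma>\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Lemma~\ref{lm:clique} gives the first term of $Q$. The second term is $m\log(1+z)$. If $z\ge z_0$, it is given by Lemma~\ref{lm:log}. Otherwise it is $O(N)=O(\min(\eps^{-2},m,n))$, and it is given by Lemma~\ref{lm:triangles}.
\end{proof}

\section{Independent Set Queries Alone}

\begin{proof}[Proof of Theorem~\ref{thm:is}]
For the upper bound, change Algorithm~\ref{alg:advice} in two places. In Step~\ref{st:par}, take $q=\ceil{4(s^2+ns)/\lambda}$. In Step~\ref{st:two}, do not draw $S$, and return only $\frac sb\sum_{i\le q}\Count_4(B_i)$. By the bound on $\Var[U]$ in Lemma~\ref{lm:estimator}, this estimate is unbiased and has variance at most
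\[
m\left(\frac{2s}b+\frac{2n}b\right)=\frac{2m(s^2+ns)}q\le\lambda m.
\]
Its expected cost is $O(q)$ when $m\le4\mbar$. So Lemma~\ref{lm:advice} holds with $n\sqrt{\mbar}/\lambda$ in place of its square root, and no local query is made. The proofs of Lemmas~\ref{lm:search} and~\ref{lm:expect} apply with $g(x)=\min(\sqrt x,n/\sqrt x)$. They give expected cost $O(\min(\sqrt m,n/(\eps^2\sqrt m))+\eps^{-2})$.

For the lower bound, let $K=K^*$ and $w=\floor{m/(100K)}$. Since $\eps^{-2}\le m$, we have $K\le m/100$. First take $q=2K$, and fix $2q$ disjoint sets of $w$ vertex pairs each. Include $q$ of these sets as edges always, and include the $i$-th of the others exactly when $x_i=1$. The graph has $wq+w|x|\in[m/100,m]$ edges, and IS queries are answered as in Lemma~\ref{lm:triangles}. Lemma~\ref{lm:reduction} gives $\Gamma=\Omega(\eps^{-2})$.

Next take $q=\floor{\frac1{10}\min(\sqrt m,Kn/\sqrt m)}$. By the previous paragraph we may assume $q\ge2K$. Repeat the construction of Lemma~\ref{lm:clique} with $L_i=V\setminus W$ for every $i$. There is enough room, since
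\[
|H_i|\,|L_i|\ge\frac{n\sqrt m}{16q}\ge\frac{10m}{16K}\ge w.
\]
An IS query still depends on at most one bit, so $\Gamma\ge q/800$.
\end{proof}

\end{document}
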